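\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{^{\uparrow}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\out}{\mathrm{out}}

\title{Shortest Path Separators in String Graphs\\ and Region Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connected string graph has a $2/3$-balanced separator made of two shortest paths from a prescribed root and the neighbors of those paths. This extends a theorem of Harb, Huang and Zheng [ESA '24] from unit disks to arbitrary path-connected shapes, and removes the two additional vertices in their separator. The number of paths, the radius of the neighborhood and the balance are all optimal, even for unit disks. For disks of arbitrary radii we find the separator in $O(n\log n)$ expected time, which answers their question about a faster construction. We also show that the region intersection graphs over a minor-closed class are separated by the neighborhoods of boundedly many shortest paths exactly when the class excludes an apex graph. The main tool is a version of the Lipton--Tarjan theorem for systems of paths that may cross arbitrarily.
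\end{abstract}

\section{Introduction}

A \emph{string graph} is the intersection graph of finitely many curves in the plane, or equivalently of finitely many path-connected planar sets. Unit disk graphs are string graphs, and so are the intersection graphs of arbitrary disks, segments and polygons. Lee~\cite{Lee17} placed these classes in a wider setting: a \emph{region intersection graph} over a host graph $H$ is an intersection graph of connected subgraphs of $H$. Planar hosts give exactly the string graphs. Region intersection graphs can be dense even when the host is sparse, so tools for planar graphs rarely apply to them unchanged. This paper transfers one such tool, the shortest path separator.

\subparagraph*{Separator theorems}
A vertex set is an \emph{$\alpha$-balanced separator} if every component left by its removal has at most an $\alpha$ fraction of the vertices, or of the total weight when the vertices are weighted. Planar graphs on $n$ vertices have $2/3$-balanced separators of size $O(\sqrt n)$~\cite{LT79}, and string graphs with $m$ edges have such separators of size $O(\sqrt m)$~\cite{Lee17,DRSW26}. In a dense graph one asks instead for a separator built from a few simple pieces, such as cliques~\cite{BKMT23} or stars. For example, Filtser, Karol, Le and Lehner~\cite{FKLL26} recently showed that $O(\sqrt{n\log n})$ stars suffice whenever a fixed induced minor is excluded.

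\subparagraph*{Shortest path separators}
For problems about distances, the most useful pieces are shortest paths~\cite{Thorup04}. Lipton and Tarjan~\cite{LT79} showed that any rooted spanning tree of a planar graph has two root paths that form a $2/3$-balanced separator. Abraham and Gavoille~\cite{AG06} separated minor-free graphs with boundedly many paths, removed in stages, each shortest in the graph left by the earlier stages. See W{\l}odarczyk~\cite{Wlo26} for recent algorithmic work and a list of applications.

Large cliques show that in an intersection graph one must also delete vertices near the paths. For unit disk graphs, Yan, Xiang and Dragan~\cite{YXD12} deleted everything within three hops of two shortest paths. Harb, Huang and Zheng~\cite{HHZ24} reduced three hops to one, at the price of also deleting the neighborhoods of two further vertices. Their argument relies on Delaunay triangulations of the centers of congruent disks. It takes roughly quadratic time, and they asked for a faster construction.

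Since then, Davies~\cite{Davies25} and Chang, Conroy, Tan and Zheng~\cite{CCTZ25} have shown that the metric of a string graph is within a constant factor of a planar metric. A planar separator can be carried across this equivalence, but the resulting paths are only approximately shortest, and the neighborhood has a large constant radius. We know of no earlier theorem with exact shortest paths and radius one even for general disk graphs.

\subparagraph*{Our results}
For a rooted tree $T$, let $T[v]$ be the \emph{root path} from $v$ to the root. Let $N[X]$ consist of $X$ and its neighbors. We show that the Lipton--Tarjan theorem holds for all string graphs, with the same constants, once neighbors are included.

\begin{theorem}\label{thm:main}
Let $G$ be a connected vertex-weighted string graph, and let $T$ be any rooted spanning tree of $G$. There are vertices $u,v$ such that $N[T[u]\cup T[v]]$ is a $2/3$-balanced separator.
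\end{theorem}

In particular, $T$ can be a shortest path tree from any root, for the hop metric or for arbitrary positive edge lengths. Cliques show that the neighbors cannot be left out. The other two constants cannot be improved either, even for unit disks and larger neighborhoods.

\begin{theorem}\label{thm:lower}
Fix an integer $\rho\ge1$ and $\eps>0$.
\begin{enumerate}
\item[(a)] There is a connected unit disk graph in which no $\rho$-neighborhood of a single shortest path is a $(1-\eps)$-balanced separator.
\item[(b)] There is a connected unit disk graph with a vertex $s$ in which no $\rho$-neighborhood of two shortest paths starting at $s$ is a $(2/3-\eps)$-balanced separator.
\end{enumerate}
\end{theorem}

The next result answers the algorithmic question of~\cite{HHZ24}, for disks of arbitrary radii.

\begin{theorem}\label{thm:alg}
Given $n$ weighted disks with a connected intersection graph, and a rooted spanning tree $T$ of that graph, a separator as in Theorem~\ref{thm:main} can be found by a Las Vegas algorithm in $O(n\log n)$ expected time on the real RAM.
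\end{theorem}

A breadth-first search tree can itself be computed in $O(n\log n)$ time, both for unit disks~\cite{CJ15} and for general disks~\cite{BC25}.

We then determine how far Theorem~\ref{thm:main} extends to other hosts. Say that some paths \emph{dominate} a set if it lies in the closed neighborhood of their union.

\begin{theorem}\label{thm:genus}
Let $G$ be a connected vertex-weighted region intersection graph over a graph of Euler genus at most $g$, and let $T$ be any rooted spanning tree of $G$. Then $G$ has
\begin{enumerate}
\item[(a)] a $2/3$-balanced separator dominated by $2g+2$ root paths;
\item[(b)] a $1/2$-balanced separator dominated by $2g+3$ root paths;
\item[(c)] a tree decomposition in which each bag is dominated by $2g+9$ root paths.
\end{enumerate}
\end{theorem}

An \emph{apex graph} is one that can be made planar by deleting at most one vertex. Apex graphs are the only obstruction, as in Eppstein's theorem on diameter and treewidth~\cite{Eppstein00}.

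\begin{theorem}\label{thm:apex}
Let $\mathcal C$ be a minor-closed class, and let $\mathcal G$ be the class of connected region intersection graphs over members of $\mathcal C$. The following are equivalent.
\begin{enumerate}
\item[(1)] Some apex graph is not in $\mathcal C$.
\item[(2)] There is a $k$ such that, for every $G\in\mathcal G$ and every rooted spanning tree of $G$, there is a tree decomposition of $G$ with each bag dominated by $k$ root paths.
\item[(3)] There are $k$ and $\alpha<1$ such that every $G\in\mathcal G$, with unit weights, has an $\alpha$-balanced separator dominated by $k$ shortest paths.
\end{enumerate}
\end{theorem}

For all other proper minor-closed classes, two stages suffice. This is an analogue of the Abraham--Gavoille theorem for region intersection graphs.

\begin{theorem}\label{thm:minor}
For every $h$ there is a $k$ with the following property. Every vertex-weighted region intersection graph $G$ over a $K_h$-minor-free graph has a set $U$ of at most $k$ vertices such that, if a component $G'$ of $G-N[U]$ has more than half of the total weight, then every rooted spanning tree of $G'$ has root paths $P_1,\dots,P_k$ for which $N[U\cup P_1\cup\dots\cup P_k]$ is a $1/2$-balanced separator of $G$.
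\end{theorem}

\subparagraph*{A first attempt}
To prove Theorem~\ref{thm:main}, one would like to draw $T$ along the strings and apply Lipton--Tarjan to the drawing. The drawn root paths may cross, however. They can be rerouted at the crossings to form a plane tree, but a rerouted path may then use pieces of many different root paths. Harb, Huang and Zheng avoid this by using the geometry of unit disks to build a non-crossing system of paths, and by extending Lipton--Tarjan to such systems. We adopt their language of path systems, but leave the crossings in place. Two steps of the planar proof must then be replaced.
\begin{enumerate}
\item Two root paths and an edge no longer form a Jordan curve. They still form a closed curve, which has an odd side and an even side.
\item The curves are no longer nested, so we cannot move along a dual tree towards a balanced one. Instead we suppose that every curve has a heavy side and count modulo $2$ over the faces of a triangulation.
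\end{enumerate}

The count is related to the parity proof of Sperner's lemma and to the coning argument in Gromov's overlap theorem~\cite{Gromov10}. Crossing parities of closed walks in intersection graphs were used by Cabello and Giannopoulos~\cite{CG16} to separate two given points. Theorem~\ref{thm:main} needs only Sections~\ref{sec:transfer} and~\ref{sec:parity}.

\section{Preliminaries}

Graphs are finite, and we identify a path with its vertex set when convenient. Weights are nonnegative, their total is $W$, and unspecified weights equal $1$. Any superset of an $\alpha$-balanced separator is $\alpha$-balanced. The \emph{$\rho$-neighborhood} of a set consists of the vertices within $\rho$ hops of it.

\subparagraph*{Tree decompositions.}
A \emph{tree decomposition} of $H$ assigns a \emph{bag} $X_t\subseteq V(H)$ to each node $t$ of a tree, so that every edge has both ends in some bag, and the bags containing any given vertex form a nonempty subtree. The \emph{torso} at $t$ is obtained from $H[X_t]$ by making $X_t\cap X_{t'}$ a clique for each neighbor $t'$ of $t$. We use four standard facts; see, for example,~\cite{Diestel}.
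\begin{itemize}
\item The bags meeting a connected subgraph form a subtree.
\item Every clique lies in a bag.
\item For any weights, some bag is a $1/2$-balanced separator.
\item If a path has distinct ends in $X_t$ and no inner vertex in $X_t$, then its ends are adjacent in the torso at $t$.
\end{itemize}

\subparagraph*{Path systems.}
A \emph{path system} $\Pi$ in a connected graph $H$ consists of a root $o$ and, for every vertex $x$, a path $\Pi[x]$ from $x$ to $o$. No condition relates different paths. A vertex set is \emph{$k$-covered} if it lies in the union of at most $k$ paths of $\Pi$. Every single vertex is $1$-covered.

We regard edge sets as vectors over $\F_2$. The \emph{cycle space} consists of the edge sets with even degree at every vertex. For each edge $e=xy$ it contains
\[
C_e=\{e\}+E(\Pi[x])+E(\Pi[y]).
\]

\subparagraph*{Region intersection graphs.}
A representation of $G$ over $H$ assigns to each $v\in V(G)$ a nonempty \emph{region} $R_v\subseteq V(H)$ inducing a connected subgraph. Distinct vertices are adjacent exactly when their regions meet. String graphs are the graphs that have a representation over a planar graph~\cite[Lemma~1.4]{Lee17}. We always delete host vertices that lie in no region, so $H$ is connected whenever $G$ is. For $X\subseteq V(H)$, put
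\[
X\up=\{v\in V(G): R_v\cap X\neq\emptyset\}.
\]

\subparagraph*{Excluded minors.}
A graph $J$ is \emph{$\ell$-almost-embeddable} if there is a set $A$ of at most $\ell$ \emph{apices} such that $J-A=J_0\cup J_1\cup\dots\cup J_p$, where $p\le\ell$ and the following hold.
\begin{enumerate}
\item $J_0$ is embedded in a surface of Euler genus at most $\ell$, and the \emph{vortices} $J_1,\dots,J_p$ are pairwise vertex-disjoint.
\item There are $p$ disjoint closed disks in the surface whose interiors avoid $J_0$. The set $\Omega_i=V(J_0)\cap V(J_i)$ lies on the boundary of the $i$th disk.
\item For $i\ge1$, the graph $J_i$ has a path decomposition $(B_x)_{x\in\Omega_i}$, ordered along that boundary, with $x\in B_x$ and $|B_x|\le\ell+1$.
\end{enumerate}
It is \emph{strongly $\ell$-almost-embeddable} if, in addition, every neighbor of an apex is an apex or lies in a vortex. The following theorem is needed only for Theorems~\ref{thm:apex} and~\ref{thm:minor}; see also~\cite{DMW17,DJMMUW20} for this formulation.

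\begin{theorem}[Robertson--Seymour~\cite{RS03}; Dvo\v{r}\'ak--Thomas~\cite{DT14}]\label{thm:structure}
For every graph $F$ there is an $\ell$ such that every $F$-minor-free graph has a tree decomposition whose torsos are subgraphs of $\ell$-almost-embeddable graphs. If $F$ is an apex graph, these graphs can be taken to be strongly $\ell$-almost-embeddable.
\end{theorem}

\section{Path systems from spanning trees of intersection graphs}\label{sec:transfer}

We first reduce our problems to problems about path systems in the host.

\begin{lemma}\label{lem:transfer}
Let $G$ be a connected vertex-weighted region intersection graph over $H$, and let $T$ be a rooted spanning tree of $G$.
\begin{enumerate}
\item[(a)] There is a path system in $H$ such that, whenever $X$ is $k$-covered, $X\up$ is dominated by $k$ root paths of $T$.
\item[(b)] Weight $H$ by moving the weight of each $v$ to one vertex of $R_v$. If $X$ is an $\alpha$-balanced separator of $H$, then $X\up$ is an $\alpha$-balanced separator of $G$.
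\item[(c)] If $(X_t)$ is a tree decomposition of $H$, then $(X_t\up)$ is a tree decomposition of $G$.
\end{enumerate}
Parts (b) and (c) also hold when $G$ is disconnected.
\end{lemma}

\begin{proof}
(a) Choose $o$ in the region of the root of $T$. For $x\in V(H)$, choose $\lambda(x)\in V(G)$ with $x\in R_{\lambda(x)}$. The union of the regions along $T[\lambda(x)]$ is connected and contains both $x$ and $o$. Let $\Pi[x]$ be a path from $x$ to $o$ in this union. If $R_v$ meets $\Pi[x]$, then $v\in N[T[\lambda(x)]]$.

(b) The regions of a component of $G-X\up$ have a connected union that avoids $X$. Hence all of their weight is moved into one component of $H-X$.

(c) The bags meeting $R_v$ form a nonempty subtree. If $x\in R_u\cap R_v$ and $x\in X_t$, then $u,v\in X_t\up$.
\end{proof}

\section{Separators in crossing path systems}

\subsection{A parity lemma}\label{sec:parity}

We state the counting argument abstractly, because the algorithm uses it as well. A \emph{plane triangulation} is a plane graph in which every face, including the outer one, is a triangle. Put $\out(f)=1$ for the outer face and $\out(f)=0$ for every other face.

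A \emph{parity scheme} for a graph $G$ consists of a plane triangulation $K$, a set $S_x\subseteq V(G)$ for every $x\in V(K)$, and a bit $\chi_v(e)\in\F_2$ for every $v\in V(G)$ and $e\in E(K)$. We require two properties.
\begin{enumerate}
\item[(P1)] For every edge $e=xy$ of $K$, the map $v\mapsto\chi_v(e)$ is constant on each component of $G-(S_x\cup S_y)$.
\item[(P2)] For every face $f=xyz$ of $K$ and every $v\notin S_x\cup S_y\cup S_z$,
\[
\chi_v(xy)+\chi_v(yz)+\chi_v(zx)=\out(f).
\]
\end{enumerate}
The two \emph{sides} of an edge $e=xy$ are $V_b(e)=\{v\notin S_x\cup S_y:\chi_v(e)=b\}$ for $b\in\F_2$. Call $e$ \emph{balanced} if both sides have weight at most $2W/3$. By (P1), the set $S_x\cup S_y$ is then a $2/3$-balanced separator. Given $\mu\colon E(K)\to\F_2$, call a face $f$ \emph{violated} if $\sum_{e\in\partial f}\mu(e)\ne\out(f)$.

\begin{lemma}[Parity lemma]\label{lem:parity}
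Every parity scheme for a vertex-weighted graph $G$ has the following properties.
\begin{enumerate}
\item[(a)] Every $\mu$ has a violated face. For each violated face $f$, the three sides $V_{\mu(e)}(e)$, $e\in\partial f$, have no common vertex.
\item[(b)] Some edge is balanced.
\item[(c)] For some face $xyz$, the set $S_x\cup S_y\cup S_z$ is a $1/2$-balanced separator.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each edge lies on two faces, so $\sum_f\sum_{e\in\partial f}\mu(e)=0$, whereas $\sum_f\out(f)=1$. Hence some face is violated. A vertex common to the three chosen sides of a face $f=xyz$ lies outside $S_x\cup S_y\cup S_z$. If there is such a vertex, then (P2) shows that $f$ is not violated.

(b) Otherwise we can choose $\mu$ so that every $V_{\mu(e)}(e)$ has weight more than $2W/3$. Any three such sets have a common vertex, contrary to (a).

(c) Otherwise, for each face $f=xyz$, the graph $G-(S_x\cup S_y\cup S_z)$ has a component $G_f$ of weight more than $W/2$. By (P1), $G_f$ lies within one side of each edge of $f$. So each edge $e$ has a side of weight more than $W/2$. This side is unique; call it $V_{\mu(e)}(e)$. For every face $f$, all three chosen sides contain $G_f$, contrary to (a).
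\end{proof}

This removes the non-crossing hypothesis from the separator theorem for path systems in~\cite{HHZ24}.

\begin{lemma}[Balanced separators for arbitrary path systems]\label{lem:planar}
A connected vertex-weighted planar graph $H$ with any path system $\Pi$ has a $2$-covered $2/3$-balanced separator and a $3$-covered $1/2$-balanced separator.
\end{lemma}

\begin{proof}
We may assume that $H$ has at least three vertices. Add edges to obtain a plane triangulation $K$, and put $S_x=\Pi[x]$.

For every $C$ in the cycle space of $K$, the faces can be colored by $\F_2$ so that the outer face has color $0$ and the color changes exactly across the edges of $C$. This coloring is unique, so it depends linearly on $C$. For each vertex $v$, fix an incident face $f_v$, and let $\chi_v(e)$ be the color of $f_v$ in the coloring for $C_e$. By Lemma~\ref{lem:parity}, it suffices to check that this is a parity scheme for $H$.

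Let $e=xy$. A vertex outside $S_x\cup S_y$ is incident with no edge of $C_e$, so all faces around it have the same color. Two adjacent vertices lie on a common face. This gives (P1).

For a face $f=xyz$ we have $C_{xy}+C_{yz}+C_{zx}=\partial f$, since each path occurs twice. In the coloring for $\partial f$, every face other than $f$ has color $\out(f)$. If $v\notin S_x\cup S_y\cup S_z$, then $v\notin\{x,y,z\}$, so $f_v\ne f$. This gives (P2).
\end{proof}

\subsection{Tree decompositions of planar hosts}

To obtain a tree decomposition we must cut repeatedly while keeping the boundary of each piece on few paths. We adapt the Sperner-type recursion of Pilipczuk and Siebertz~\cite{PS21} and Dujmovi\'c et al.~\cite{DJMMUW20}. Each of our cuts uses only two paths, which makes their crossings harmless.

\begin{lemma}\label{lem:nine}
A connected planar graph $H$ with any path system $\Pi$ has a tree decomposition with $9$-covered bags.
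\end{lemma}

\begin{proof}
We may assume that $H$ is a plane triangulation with the root $o$ on the outer face. An \emph{arc} of a cycle is a nonempty set of consecutive vertices. Call a cycle \emph{tame} if its vertices can be partitioned into at most seven $1$-covered arcs. For a cycle $Z$, let $H_Z$ be the subgraph drawn on or inside $Z$. We claim that if $Z$ is tame, then $H_Z$ has a tree decomposition with $9$-covered bags, one of which contains $V(Z)$. The lemma is the case of the outer triangle.

We use induction on the number of faces inside $Z$. For one face, one bag suffices. Otherwise we find a path $Q$ with distinct ends on $Z$, running strictly inside $Z$ between its ends, such that $V(Z\cup Q)$ is $9$-covered and the other two cycles $Z_1,Z_2$ of $Z\cup Q$ are tame. Given $Q$, apply induction to $Z_1$ and $Z_2$, and join the bags containing $V(Z_1)$ and $V(Z_2)$ to a new bag $V(Z\cup Q)$. Since $H_{Z_1}\cap H_{Z_2}=Q$, this proves the claim. It remains to find $Q$.

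Suppose that $Z$ has at most six vertices. Take an edge $ab$ of $Z$ and the face $abc$ inside $Z$. If $c\notin V(Z)$, let $Q=acb$. Otherwise one of $ac,bc$ is a chord of $Z$, and we let $Q$ be that chord. In both cases $Z\cup Q$ has at most seven vertices, which is enough.

Now suppose that $Z$ has at least seven vertices. Split arcs if necessary to get exactly seven $1$-covered arcs $I_0,\dots,I_6$, in cyclic order. The root is not strictly inside $Z$, so $\Pi[x]$ meets $Z$ for every $x\in V(H_Z)$. Let $Q_x$ be the part of $\Pi[x]$ up to its first vertex on $Z$, and let $\phi(x)\in\Z/7\Z$ be the index of the arc containing that vertex. For an oriented edge $xy$ of $H_Z$, let $d(x,y)\in\{-3,\dots,3\}$ be congruent to $\phi(y)-\phi(x)$.

The sum of $d$ around $Z$ is $7$. Since $d(y,x)=-d(x,y)$, the sum around some triangular face inside $Z$ is nonzero. That sum is a multiple of $7$, so one of its three terms is $\pm3$. After a cyclic shift of the indices, we have an edge $xy$ of $H_Z$ with $\phi(x)=0$ and $\phi(y)=3$. It is not an edge of $Z$.

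If $Q_x$ and $Q_y$ are disjoint, join them by $xy$ to form $Q$. Otherwise, follow $Q_x$ backwards from its end in $I_0$ until it first meets $Q_y$, and then follow $Q_y$ to its end in $I_3$. In both cases $Q$ runs inside $Z$ from $I_0$ to $I_3$, and its inner vertices form at most two $1$-covered arcs. Thus $V(Z\cup Q)$ is $9$-covered. One new cycle consists of these arcs and parts of $I_0,I_1,I_2,I_3$. The other consists of these arcs and parts of $I_3,I_4,I_5,I_6,I_0$. Both are tame.
\end{proof}

\subsection{Hosts on surfaces}

For the paths of a tree, it is classical that $2g$ root paths reduce a surface to the plane; compare~\cite{DMW17}. We show the same for arbitrary path systems. We use Mac Lane's criterion~\cite{MacLane37}: a graph is planar if its cycle space is generated by a family in which each edge occurs at most twice. By subdividing edges, this also holds for multigraphs with loops.

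\begin{lemma}\label{lem:genus}
Let $H$ be a connected vertex-weighted graph of Euler genus at most $g$, with any path system $\Pi$. Then $H$ has a $(2g+2)$-covered $2/3$-balanced separator, a $(2g+3)$-covered $1/2$-balanced separator, and a tree decomposition with $(2g+9)$-covered bags.
\end{lemma}

\begin{proof}
We may assume that $H$ has Euler genus exactly $g$ and is cellularly embedded in a surface of that Euler genus. Let $\mathcal Z$ be its cycle space. Let $\mathcal B$ be the span of the face boundaries, taken modulo $2$. If there are $q$ faces, Euler's formula gives
\[
\dim\mathcal Z/\mathcal B=(|E(H)|-|V(H)|+1)-(q-1)=g.
\]
The sets $C_e$ generate $\mathcal Z$, because $\sum_{e\in C}C_e=C$ for every $C\in\mathcal Z$. Choose edges $e_1,\dots,e_g$ so that the $C_{e_i}$ give a basis of $\mathcal Z/\mathcal B$. Let $M$ be the connected subgraph formed by $o$, these edges, and the paths of $\Pi$ from their ends. Apart from $o$ when $g=0$, its vertices lie on $2g$ paths.

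Form the multigraph $H/M$ by deleting $E(M)$ and identifying $V(M)$ to one vertex. Discarding the edges of $M$ maps $\mathcal Z$ linearly into the cycle space of $H/M$. This map is onto: an even edge set of $H/M$ can have odd degree in $H$ only at vertices of $M$, and these can be paired by paths in $M$. The map sends each $C_{e_i}$ to zero. Hence the images of the face boundaries generate the cycle space of $H/M$, and Mac Lane's criterion shows that $H/M$ is planar.

Stop every path of $\Pi$ at its first vertex in $M$. This gives a path system in $H/M$, rooted at the new vertex. Give that vertex weight $0$, discard loops and parallel edges, and apply Lemmas~\ref{lem:planar} and~\ref{lem:nine}. Finally, replace the new vertex by $V(M)$ in the separators and bags. This costs at most $2g$ additional paths.
\end{proof}

\subsection{Vortices and torsos}

We handle a vortex by stopping each path as soon as it reaches one. Each path then accounts for at most one vortex bag. The auxiliary vertex and the substitution of vortex bags below are familiar from work on layered treewidth~\cite{DMW17}. Put
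\[
\kappa(\ell)=(6\ell+9)(\ell+2)+\ell.
\]

\begin{lemma}\label{lem:vortex}
Let $H$ be a connected subgraph of a strongly $\ell$-almost-embeddable graph $J$. For any path system $\Pi$ in $H$, there is a tree decomposition of $H$ with $\kappa(\ell)$-covered bags.
\end{lemma}

\begin{proof}
Let $\Omega=\bigcup_i\Omega_i$ and $Y=(V(H)\cap V(J_0))\setminus\Omega$. Build $H^*$ from $J_0[Y\cup\Omega]$ by joining consecutive vertices of each $\Omega_i$ and adding a vertex $z$ adjacent to all of $\Omega$. If the root $o$ is in $Y$, also add the edge $zo$.

The graph $H^*$ has Euler genus at most $3\ell$. Indeed, in the $i$th disk we can draw the new edges along $\Omega_i$ and a copy of $z$ adjacent to $\Omega_i$. When $p\ge1$, at most $p$ further edges connect the copies to each other and, if needed, to $o$. Each raises the Euler genus by at most $2$, and we then contract the copies into one vertex. When $p=0$, the vertex $z$ has degree at most one.

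Define a path system $\Pi^*$ in $H^*$ rooted at $z$. For $x\in\Omega$, use the edge $xz$. For $x\in Y$, follow $\Pi[x]$ to its first vertex in $\Omega\cup\{o\}$ and then step to $z$. This is a path in $H^*$, because every edge of $H$ incident with $Y$ belongs to $J_0$. Each path of $\Pi^*$ has at most one vertex in $\Omega$, and its vertices in $Y$ lie on one path of $\Pi$.

By Lemma~\ref{lem:genus}, $H^*$ has a tree decomposition in which every bag is covered by $k=6\ell+9$ paths of $\Pi^*$. Replace each bag $X$ by
\[
X'=V(H)\cap\Big((X\cap Y)\ \cup\ A\ \cup\bigcup_{x\in X\cap\Omega}B_x\Big).
\]
The new bags cover the vertices and edges of $H$ in $J_0$, since $x\in B_x$. They cover those in the vortices, since every $x\in\Omega$ was in a bag. The apices of $H$ lie in all bags, so their edges are covered too. A vortex vertex $v$ of $H$ lies in $X'$ exactly when $X$ meets $\{x\in\Omega:v\in B_x\}$, and this set is connected in $H^*$. So the new bags form a tree decomposition of $H$.

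The set $X\cap Y$ is covered by $k$ paths of $\Pi$. Since $|X\cap\Omega|\le k$, the bag $X'$ has at most $k(\ell+1)+\ell$ other vertices. It is therefore $\kappa(\ell)$-covered.
\end{proof}

\begin{lemma}\label{lem:torso}
Let $H$ be a connected graph with a path system $\Pi$, and let $X\subseteq V(H)$. Let $J$ be a graph on $X$ in which distinct vertices are adjacent whenever they are joined by a path of $H$ with no inner vertex in $X$. If $J$ is a subgraph of a strongly $\ell$-almost-embeddable graph, then $J$ has a tree decomposition whose bags are $(\kappa(\ell)+1)$-covered by $\Pi$.
\end{lemma}

\begin{proof}
We may assume that $X\ne\emptyset$. For $x\in X$, the vertices of $\Pi[x]\cap X$, in order, form a path of $J$. Let $o_x$ be its last vertex. If $o\in X$, every $o_x$ equals $o$. Otherwise every $o_x$ has a neighbor in the component of $H-X$ containing $o$. In both cases the vertices $o_x$ form a clique of $J$.

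Fix a vertex $o'$ in this clique. For every $x\in X$, there is a path of $J$ from $x$ to $o'$ within $\Pi[x]\cup\{o'\}$. Apply Lemma~\ref{lem:vortex} to $J$ with this path system, and use one more path of $\Pi$ to cover $o'$.
\end{proof}

\section{Constructing the separator for disks}

In this section we prove Theorem~\ref{thm:alg}. Let $D_v$ be the closed disk of $v$, with center $c_v$ and radius $r_v$. The arrangement of the disks may have quadratic size, so we do not use it as a host. We build a parity scheme on a triangulation of linear size, and find a balanced edge by sampling.

\subsection{A parity scheme from the power diagram}

\begin{lemma}\label{lem:diskscheme}
In $O(n\log n)$ time one can construct a plane triangulation $K$ of size $O(n)$ and labels $\lambda\colon V(K)\to V(G)$ such that the sets $S_x=N[T[\lambda(x)]]$ belong to a parity scheme for $G$ on $K$. For any one vertex $v$, the bits $\chi_v(e)$ for all $e\in E(K)$ can then be computed in $O(n)$ time.
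\end{lemma}

\begin{proof}
The \emph{power} of a point $x$ with respect to $D_v$ is $|x-c_v|^2-r_v^2$. It is nonpositive exactly on $D_v$. The cell of $v$ in the \emph{power diagram} is the closed convex set on which $D_v$ has minimum power. The diagram has size $O(n)$ and can be built in $O(n\log n)$ time~\cite{IIM85}. We retain only two-dimensional cells, and only one cell for identical disks.

Let $V'$ consist of the vertices whose cell meets their own disk. A point covered by some disk is covered by every disk of minimum power at that point. So the disks of $V'$ have the same union as all the disks. Compute the power diagram of $V'$, and write $\cell(v)$ for its cells. Discarding disks only enlarges the remaining cells, so for each $v\in V'$ we can choose a point $a_v\in\cell(v)\cap D_v$. Both $V'$ and these points are found in linear total time, by taking the point of each cell nearest to its center. Since the union has not changed,
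\begin{equation}\label{eq:safe}
D_u\cap\cell(v)\subseteq D_v\qquad\text{for all }u\in V(G),\ v\in V'.
\end{equation}

Clip the diagram to a triangle $\Delta$ that contains all disks in its interior, and take the barycentric subdivision. Each vertex $x$ of the subdivision represents a vertex, an edge or a polygon of the clipped diagram. Choose $\lambda(x)\in V'$ so that $\cell(\lambda(x))$ contains the whole object represented by $x$. Every edge or triangle of the subdivision lies in $\cell(\lambda(x))$ for one of its own vertices $x$, namely the one representing the object of highest dimension.

For $\lambda(x)=v$, let $\gamma_x$ be the polygonal chain that goes from $x$ to $a_v$, then to $c_v$, and then through the centers along $T[v]$. Its first segment lies in $\cell(v)$. The rest lies in the disks of $T[v]$, because two intersecting disks cover the segment between their centers.

To complete $K$, enclose $\Delta$ in a larger triangle and triangulate the region between them, without further vertices. For each of the three new corners $q$, choose a corner $x$ of $\Delta$ visible from $q$. Put $\lambda(q)=\lambda(x)$, and let $\gamma_q$ be the segment $qx$ followed by $\gamma_x$. No disk meets the region between the triangles. By~\eqref{eq:safe}, we have the following.
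\begin{enumerate}
\item[(i)] If $D_v$ meets $\gamma_x$, then $v\in S_x$.
\item[(ii)] If $D_v$ meets an edge or a closed bounded face of $K$, then $v\in S_x$ for some vertex $x$ of that edge or face.
\end{enumerate}

Say that a segment \emph{counts for $v$} if it meets the upward vertical ray from $c_v$ and exactly one of its ends is strictly to the right of $c_v$. For a closed polygonal chain avoiding $c_v$, the number of segments that count has the parity of its winding number about $c_v$. For $e=xy$, let $\chi_v(e)$ be the parity of the number of segments that count in the closed chain formed by $\gamma_x$, $e$ and $\gamma_y$, with multiplicity.

By (i) and (ii), the disks of a component of $G-(S_x\cup S_y)$ avoid this chain. Their union is connected, so the winding number is constant on it. This gives (P1).

In the sum over the edges of a face $f=xyz$, the chains $\gamma_x,\gamma_y,\gamma_z$ cancel, and only $\partial f$ remains. Let $v\notin S_x\cup S_y\cup S_z$. If $f$ is bounded, then $c_v$ is outside $f$ by (ii), and the sum is $0$. If $f$ is the outer face, then $\partial f$ encloses $c_v$, and the sum is $1$. This gives (P2).

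For a fixed $v$, one traversal of $T$ computes the parity of the count along every drawn root path. Each $\gamma_x$ is such a path preceded by at most three segments. So each bit $\chi_v(e)$ takes constant additional time. The sets $S_x$ and the chains $\gamma_x$ are never listed explicitly.
\end{proof}

\subsection{Finding a balanced edge by sampling}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $W>0$. Build the scheme of Lemma~\ref{lem:diskscheme}. Let $t$ be the least odd integer that is at least $18\ln(2|E(K)|)$. Repeat the following round until it succeeds.
\begin{enumerate}
\item Draw $t$ vertices independently, with probabilities proportional to their weights. For each edge $e$, let $\mu(e)$ be the majority value of $\chi_v(e)$ over the sample.
\item Find a violated face $f$. One exists by Lemma~\ref{lem:parity}(a).
\item For each of the three edges $xy$ of $f$, test whether $S_x\cup S_y$ is a $2/3$-balanced separator. If it is, return it together with $\lambda(x)$ and $\lambda(y)$.
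\end{enumerate}

The first two steps take $O(n\log n)$ time. In the third, a vertex $v$ belongs to $S_x\cup S_y$ exactly when
\[
\min\{|c_v-c_u|-r_u: u\in T[\lambda(x)]\cup T[\lambda(y)]\}\le r_v.
\]
We decide this for all $v$ in $O(n\log n)$ time by point location in an additively weighted Voronoi diagram~\cite{Fortune87}. The components of the remaining disks can also be computed in $O(n\log n)$ time~\cite{IIM85}. So a round takes $O(n\log n)$ time, and any output is correct.

Suppose that an edge $e$ is not balanced, and let $V_b(e)$ be its side of weight more than $2W/3$. Each sampled vertex has $\chi_v(e)=b$ with probability more than $2/3$. By Hoeffding's inequality,
\[
\Pr[\mu(e)\ne b]\le\exp(-t/18)\le\frac1{2|E(K)|}.
\]
Hence, with probability at least $1/2$, the function $\mu$ selects the heavy side of every edge that is not balanced. In that event $f$ has a balanced edge. Otherwise its three selected sides would have a common vertex, contrary to Lemma~\ref{lem:parity}(a). The expected number of rounds is therefore at most two.
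\end{proof}

\section{Limits of shortest path separators}

Our examples use weights $0$ and $1$, which can be removed as follows. Replace each vertex of weight $1$ by a clique of $M$ copies, making all copies of adjacent vertices adjacent. A shortest path in the new graph projects to a shortest path in the old one. For $\rho\ge1$, its $\rho$-neighborhood is the preimage of the $\rho$-neighborhood of the projection. As $M$ grows, fractions of vertices converge to the old fractions of weight. Copies can share a region, so the host does not change.

\subsection{Unit disk graphs}

The following construction is standard.

\begin{lemma}\label{lem:realize}
Let $F$ be a planar graph of maximum degree at most $4$. For arbitrarily large $L$, the graph $F_L$ obtained by replacing each edge with a path of length $L$ is a unit disk graph. It remains one when vertices are replaced by cliques of copies.
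\end{lemma}

\begin{proof}
The graph $F$ has a plane drawing along the lines of the integer grid~\cite{Valiant81}. Scale it by a large even integer $\sigma$. The grid points on the drawing now induce a subdivision of $F$ in $\Z^2$, with even edge lengths that are $O(\sigma)$ for fixed $F$.

On each edge, choose one scaled unit segment and reserve a square of side $\sigma/4$ about its midpoint. These squares are far from each other and from the other segments. Inside a square, rectangular detours of width $2$, spaced $2$ apart, can add any even length up to a constant times $\sigma^2$ while keeping the path induced. For large $\sigma$, we can therefore make every edge as long as the longest one.

Finally, scale the grid to spacing $0.9$. Grid neighbors are at distance less than $1$, and all other pairs are at distance more than $1$. Copies can be placed sufficiently close to their originals.
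\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both parts we use a graph $F_L$ with $L>2\rho$, and give the subdivision vertices weight $0$.

(a) Let $F$ be the cylindrical grid with $m\ge8$ rows, each a cycle of length $m$. Give its vertices weight $1$. Let $P$ be a shortest path of $F_L$. The vertices of $F$ on $P$ form a shortest path $Q$ of $F$, possibly empty. Obtain $Q^+$ from $Q$ by adding the ends of each edge whose subdivision has an end of $P$ in its interior. This adds at most two vertices. Since $L>\rho$, the $\rho$-neighborhood of $P$ avoids the subdivision of $F-Q^+$.

The path $Q$ has at most $3m/2$ vertices, meets each row in an interval, and meets at most $m/2+1$ columns. So some column avoids $Q^+$. In each row that avoids $Q^+\setminus Q$, the remaining vertices are connected and include a vertex of that column. Thus $F-Q^+$ has a component of weight at least $m(m-2)-3m/2$, out of a total of $m^2$. Now take $m$ large and remove the weights.

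(b) Take three grids $\Gamma_1,\Gamma_2,\Gamma_3$, each on $\{0,\dots,m-1\}^2$ with $m\ge3$, and give their vertices weight $1$. In $\Gamma_i$, name the corners $a_i=(0,0)$, $b_i=(m-1,0)$ and $c_i=(0,m-1)$. Form $F$ by adding a vertex $s$ of weight $0$, the edges $sa_i$, and the cycle $b_1c_1b_2c_2b_3c_3$. The maximum degree is $4$. To draw $F$ in the plane, place the grids around $s$ and route $b_ic_i$ around the fourth corner of $\Gamma_i$.

Let $P$ be a shortest path of $F_L$ starting at $s$. Its vertices in $F$ form a shortest path $Q$ of $F$, ending at some vertex $x$. If $P$ continues more than halfway along an edge $xy$, then $y$ is farther from $s$ than $x$ is, and we append $y$ to $Q$. Since $L>2\rho$, the $\rho$-neighborhood of $P$ avoids the subdivision of $F-Q$. It therefore suffices to consider the deletion from $F$ of two shortest paths starting at $s$.

A grid vertex $(x,y)$ is at distance $1+x+y$ from $s$. So a shortest path from $s$ uses no edge of the added cycle, and is monotone within one grid. If the two paths together enter at most one grid, then two grids survive intact and are joined by an edge.

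Otherwise, by symmetry, one path enters $\Gamma_1$ and the other enters $\Gamma_2$. Extend each monotonically to the corner $(m-1,m-1)$. For $i=1,2$, the extended path has $2m-1$ vertices in $\Gamma_i$ and contains at most one of $b_i,c_i$. Every vertex below it can reach $b_i$ by moving down and then right. Every vertex above it can reach $c_i$ by moving up and then left. If both corners survive, they are adjacent. So the $(m-1)^2$ surviving vertices of $\Gamma_i$ lie in one component.

If $b_1$ or $c_2$ survives, one of these components contains $\Gamma_3$. If neither survives, then $c_1$ and $b_2$ do, and the edge $c_1b_2$ joins the two. In every case some component has weight at least $2(m-1)^2$, out of a total of $3m^2$. Take $m$ large and remove the weights.
\end{proof}

\subsection{Apex hosts}

We use a subdivided version of the apex grid from~\cite{AG06}.

\begin{lemma}\label{lem:apexlower}
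For every $k$ and $\alpha<1$, there is a connected region intersection graph over an apex graph with no $\alpha$-balanced separator dominated by $k$ shortest paths.
\end{lemma}

\begin{proof}
Take an $m\times m$ grid with $m>25k$, and join a new vertex to every grid vertex by a path of length two. Give weight $1$ to the grid vertices and $0$ to the others. Every graph is a region intersection graph over the graph obtained by subdividing each edge once: the region of a vertex consists of that vertex and its adjacent subdivision vertices. Here that host is an apex graph.

Every shortest path has at most five vertices, and every closed vertex neighborhood contains at most five grid vertices. So $k$ shortest paths dominate at most $25k$ grid vertices. At least $m-25k$ rows and at least one column survive, and they lie in a component of weight at least $m(m-25k)$. Take $m$ large and remove the weights.
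\end{proof}

\section{Putting everything together}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:genus}]
Take the path system and weights of Lemma~\ref{lem:transfer} in the host. Apply Lemma~\ref{lem:planar} for Theorem~\ref{thm:main}, and Lemma~\ref{lem:genus} for Theorem~\ref{thm:genus}. Replace each resulting separator or bag $X$ by $X\up$. By Lemma~\ref{lem:transfer}, this gives separators and a tree decomposition of $G$, dominated by the stated numbers of root paths. Enlarging a separator to the full closed neighborhood of its dominating paths keeps it balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
To see that (2) implies (3), use a breadth-first search tree and take a bag that is a $1/2$-balanced separator. Lemma~\ref{lem:apexlower} shows that (3) implies (1).

Assume (1). Let $G\in\mathcal G$ have host $H\in\mathcal C$, fix a rooted spanning tree of $G$, and take the path system of Lemma~\ref{lem:transfer}. By Theorem~\ref{thm:structure}, $H$ has a tree decomposition $(X_t)$ whose torsos are subgraphs of strongly $\ell$-almost-embeddable graphs, where $\ell$ depends only on $\mathcal C$. By Lemma~\ref{lem:torso}, each torso has a tree decomposition with $(\kappa(\ell)+1)$-covered bags.

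For adjacent nodes $t,t'$, the set $X_t\cap X_{t'}$ is a clique in both torsos, so it lies in a bag of each of their decompositions. Join these two bags by an edge. Doing this for all adjacent pairs gives a tree decomposition of $H$ with $(\kappa(\ell)+1)$-covered bags. Lemma~\ref{lem:transfer} now yields (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Apply Theorem~\ref{thm:structure} with $F=K_h$ to get a tree decomposition $(X_t)$ of the host $H$, and put $k=\kappa(\ell)+1$. By Lemma~\ref{lem:transfer}(c), there is a node $t$ such that $X_t\up$ is a $1/2$-balanced separator of $G$. Let $J$ be the torso at $t$, and let $A\subseteq X_t$ be its set of apices. For each $a\in A$, put into $U$ one vertex whose region contains $a$. Then $|U|\le\ell$ and $A\up\subseteq N[U]$.

Suppose that a component $G'$ of $G-N[U]$ has weight more than $W/2$, and fix a rooted spanning tree of $G'$. All other components have weight less than $W/2$. Let $H'$ be the subgraph of $H$ induced by the regions of $G'$. It is connected and avoids $A$. Take the path system of Lemma~\ref{lem:transfer} for $G'$ over $H'$. It suffices to find a $k$-covered set $Y\subseteq V(H')$ such that every component of $G'-Y\up$ has weight at most $W/2$.

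Put $X=X_t\cap V(H')$. The graph $J[X]$ contains no apex, so it is a subgraph of a strongly $\ell$-almost-embeddable graph. By Lemma~\ref{lem:torso}, it has a tree decomposition with $k$-covered bags. For each component $C$ of $H'-X$, the set $X_C$ of its neighbors in $X$ is a clique of $J[X]$. Thus $X_C$ lies in a bag and is $k$-covered. Attach to that bag a new leaf with bag $V(C)\cup X_C$. The result is a tree decomposition of $H'$.

By Lemma~\ref{lem:transfer}(c), it has a bag $B$ such that every component of $G'-B\up$ has weight at most $W/2$. If $B$ is not a new leaf, take $Y=B$. Otherwise $B=V(C)\cup X_C$ for some $C$, and we take $Y=X_C$. The regions of a component of $G'-Y\up$ have a connected union that avoids $X_C$. This union either lies in $C$ or avoids $B$. In the first case the component lies in $G-X_t\up$, and in the second it lies in $G'-B\up$. In both cases its weight is at most $W/2$.
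\end{proof}

\subparagraph*{Remarks}
By Theorem~\ref{thm:genus}, a string graph of radius $r$ has a $2/3$-balanced separator dominated by $2r+1$ vertices, and a tree decomposition whose bags are each dominated by $9r+1$ vertices. We do not know the best constant in place of $9$, or whether Theorem~\ref{thm:alg} can be derandomized in the same running time. The optimality of the balance $2/3$ is proved only for a prescribed root.

The natural next step is to replace region intersection graphs by all graphs that exclude a fixed induced minor. We have not been able to do this for either Theorem~\ref{thm:apex} or Theorem~\ref{thm:minor}. For Theorem~\ref{thm:apex}(2), it would settle the conjecture of Gartland and Lokshtanov (see~\cite{FKLL26}) that graphs excluding a planar induced minor have balanced separators dominated by boundedly many vertices. Indeed, joining a new root to every vertex by a path of length two keeps some planar induced minor excluded, and gives a spanning tree of depth two.

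\end{document}
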